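\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Cylindrically bounded $H$-hypersurfaces]
{Uniqueness of cylindrically bounded $H$-hypersurfaces in
$\Hy^n\times\R$, with arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a connected, properly embedded $H$-hypersurface of
$\Hy^n\times\R$ at bounded distance from a vertical line is rotational.
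It is therefore a sphere, a cylinder or an unduloid. No assumption is made
on its dimension, topology or curvature. The symmetry persists when the
line is replaced by a flat plane, in $\Hy^k\times\R^2$ and in Euclidean
space.
\end{abstract}

\section{Introduction}

A compact embedded hypersurface of constant mean curvature $H$ in Euclidean
space is round, by Alexandrov's theorem. The simplest noncompact form of
this problem asks whether a properly embedded $H$-hypersurface that stays
inside a solid cylinder must be a hypersurface of revolution. The question
makes sense in any space with rotations about a geodesic.

We answer it here for vertical cylinders in $\Hy^n\times\R$, $n\geq2$
(Theorem \ref{T.main} and Corollary \ref{C.class}). A hypersurface is
called {\em cylindrically bounded} if it lies in $B\times\R$ for some ball
$B\subset\Hy^n$. The main result is that a connected, properly embedded,
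cylindrically bounded $H$-hypersurface is invariant under the rotations
about a vertical line.

Let us first review what is known.

In $\R^3$, W. Meeks showed that properly embedded annular ends with
$H\neq0$ are cylindrically bounded (\cite{Me}). N. Korevaar, R. Kusner and
B. Solomon then proved that a properly embedded $H$-surface contained in a
solid cylinder is rotational (\cite{KKS}). Their proof reflects the surface
in planes slightly tilted with respect to the axis, which forces the first
contact to occur at a finite point. The corresponding theorem in hyperbolic
space is due to the same authors together with Meeks (\cite{KKMS}).
Embeddedness is needed, as the bifurcating nodoids of R. Mazzeo and
F. Pacard show (\cite{MP}).

In $\Hy^n\times\R$ there are no tilted reflections. W.-T. Hsiang and
W.-Y. Hsiang treated compact hypersurfaces (\cite{HH}). B. Nelli,
R. Sa Earp, W. Santos and E. Toubiana proved rotational symmetry for compact
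$H$-surfaces in $\Hy^2\times\R$, $|H|\leq1/2$, bounded by one horizontal
circle, and for embedded ones bounded by two parallel circles far enough
apart (\cite{NSST}). The closest result to ours is by L. Mazet, who proved
that a properly embedded, cylindrically bounded $H$-surface in
$\Hy^2\times\R$ {\em of finite topology} is rotational (\cite{Ma}). To our
knowledge, the problem has remained open for surfaces of infinite topology,
and in every dimension $n\geq3$.

We now state our results and indicate the method.

We remove both restrictions from Mazet's theorem. A connected, properly
embedded, cylindrically bounded $H$-hypersurface of $\Hy^n\times\R$
satisfies $|H|>(n-1)/n$, and it is a rotational sphere, a vertical cylinder
or an unduloid. More generally, we obtain rotational symmetry in
$X\times\R$ and in $X\times\R^2$, where $X$ is a hyperbolic space, a
Euclidean space or an open hemisphere, of dimension at least two. In
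particular, the theorem of Korevaar, Kusner and Solomon extends to
hypersurfaces of $\R^{n+1}$, $n\geq3$, at bounded distance from a $2$-plane.
We also find a horizontal plane of symmetry for hypersurfaces at bounded
distance from a horizontal geodesic of $\Hy^n\times\R$
(Theorem \ref{T.hor}).

The method resembles the treatment of immersed surfaces in
\cite[Theorem 2.2]{NSST}, where moving planes are not available. There the
surface is compared with a cap and with its mirror image, and the Flux
Formula turns the resulting inequality between conormals into an equality.
We work with the hypersurface and its own mirror images. The
orbits of a translation cut the enclosed domain into chords. We compare the
sheet through the upper end of each chord with the mirror image of the sheet
through its lower end, and we weight the difference of their fluxes by the
position of the midpoint. The sum over all chords is a vector field with
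nonnegative divergence, even across the places where chords split or
disappear. If the area grows at most quadratically, the divergence must
vanish, and this gives a plane of symmetry. No first point of contact is
needed.

Some ingredients have antecedents. Working with the midpoints of all chords
at once is in the spirit of F. Brock's continuous Steiner symmetrization
(\cite{Br}). For two graphs, the flux estimate is that of P. Collin and
R. Krust (\cite{CK}). The restriction to two unbounded directions also
appears in the symmetry theorem of H. Berestycki, L. Caffarelli and
L. Nirenberg for semilinear equations in slabs (\cite{BCN}).

Section \ref{S.flux} contains the flux inequality and the symmetry criterion
that follows from it. In Section \ref{S.vert} we estimate the area and prove
the main theorem. Section \ref{S.hor} concerns horizontal geodesics. The
Appendix lists the rotational hypersurfaces that can occur.

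\section{A flux inequality for domains bounded by an $H$-hypersurface}
\label{S.flux}

In this section we work in a general space with a one-parameter family of
reflections. Let $(P,g)$ be a connected real analytic Riemannian manifold of
dimension $n\geq2$, and let $\mu>0$ be an analytic function on $P$. We
endow $E=P\times\R$ with the metric
\[
g+\mu^2ds^2 .
\]
The field $Y=\partial_s$ is Killing, and the maps
$\sigma_c(p,s)=(p,2c-s)$ are isometries. Let $\pi:E\to P$ be the projection
and put $\ell_p=\pi^{-1}(p)$.

Let $W\subset E$ be a nonempty open set which is the interior of a smooth
closed domain $\ov W$ with boundary $\Sigma$. Denote by $N$ the outward unit
normal. Throughout the section we assume:
\begin{enumerate}
\item the restriction of $\pi$ to $\ov W$ is proper;
\item $\Sigma$ has constant mean curvature $H$, that is,
$\dv_\Sigma N=nH$.
\end{enumerate}
By elliptic regularity $\Sigma$ is real analytic. Each set
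$\ell_p\cap\Sigma$ is then a compact analytic subset of a line, so it is
finite.

We call $p\in P$ {\em regular} if $\ell_p$ is transverse to $\Sigma$. The
regular points form an open set of full measure. For such $p$, the set
$\ell_p\cap W$ is a finite union, possibly empty, of intervals $(a_i,b_i)$,
which we call {\em chords}. Their endpoints are locally smooth functions of
$p$, and so are the midpoints
\[
m_i=\frac{a_i+b_i}{2}.
\]

Write $N_P=d\pi(N)$, and $\mathcal T(z)=z/\sqrt{1+|z|^2}$ for $z\in TP$. At
the two ends of a chord,
\[
N_P(a_i)=\mathcal T(\mu\nabla a_i),\qquad
N_P(b_i)=-\mathcal T(\mu\nabla b_i).
\]
Extend $N$ from one sheet of $\Sigma$ so as to be independent of $s$. Its
divergence in $E$ is $\mu^{-1}\dv(\mu N_P)$. Hence, on every sheet,
\begin{equation}\label{E.flux}
\dv(\mu N_P)=nH\mu .
\end{equation}
This is the local form of the Flux Formula for the field $Y$. Define
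\[
Z_i=\mu\bigl(N_P(a_i)-N_P(b_i)\bigr)
=\mu\bigl(\mathcal T(\mu\nabla b_i)-\mathcal T(-\mu\nabla a_i)\bigr).
\]
Thus $Z_i$ compares the flux of the upper sheet with that of the mirror
image of the lower sheet. By (\ref{E.flux}), $\dv Z_i=0$.

The differential of $\mathcal T$ is symmetric, with eigenvalues in $(0,1]$.
Therefore
$\langle\mathcal T(z)-\mathcal T(z'),z-z'\rangle
\geq|\mathcal T(z)-\mathcal T(z')|^2$. Taking $z=\mu\nabla b_i$ and
$z'=-\mu\nabla a_i$, we get
\[
2\langle Z_i,\nabla m_i\rangle\geq\mu^{-2}|Z_i|^2 .
\]
On the regular set we put
\[
V=\sum_i m_iZ_i,\qquad \mathcal E=\mu^{-2}\sum_i|Z_i|^2 ,
\]
where the sums run over all the chords. Then, at every regular point,
\begin{equation}\label{E.point}
2\dv V\geq\mathcal E .
\end{equation}
The field $V$ is in general discontinuous at the other points. The next
Proposition says that its jumps have the favorable sign.

\begin{proposition}\label{P.flux}
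For every Lipschitz function $\varphi\geq0$ with compact support in $P$,
\begin{equation}\label{E.weak}
\int_P\varphi\,\mathcal E\leq-2\int_P\langle V,\nabla\varphi\rangle .
\end{equation}
\end{proposition}

{\bf Proof.}

We use the stratification theorem for proper analytic maps
(\cite{Ha}, \cite[Part I, 1.7]{GM}), applied to $\pi:\Sigma\to P$. It gives
locally finite partitions of $\Sigma$ and of $P$ into connected analytic
submanifolds, called strata, with two properties. The frontier of a stratum
is a union of strata of lower dimension, and $\pi$ maps each stratum of
$\Sigma$ submersively onto a stratum of $P$.

Let $U$, $\Gamma$ and $\Gamma'$ be the unions of the strata of $P$ of
dimension $n$, $n-1$ and at most $n-2$, respectively. The set $\Gamma'$ is
closed and has zero $(n-1)$-dimensional Hausdorff measure. The points of $U$
are regular, and the number of chords is constant on each open stratum.
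Since $|Z_i|\leq2\mu$, the field $V$ is bounded on compact subsets of $P$.

\medskip
{\em The one-sided limits.}
Let $p\in\Gamma$. A small neighborhood $O$ of $p$ is divided by $\Gamma$
into two half-balls $O^+,O^-\subset U$. Let $e$ be the unit normal of
$\Gamma$ pointing into $O^+$. The endpoints of the chords are smooth
functions on $O^+$. At a point $p'\in\Gamma\cap O$, the set of limit values
of one of these functions is connected, and it is contained in the finite
set $\ell_{p'}\cap\Sigma$. So each endpoint extends continuously up to
$\Gamma\cap O$, and so does the normal $N$ at that endpoint. The same holds
in $O^-$. Hence $V$ has continuous one-sided limits $V^+$ and $V^-$ along
$\Gamma\cap O$. We claim that
\begin{equation}\label{E.jump}
\langle V^+-V^-,e\rangle\geq0 .
\end{equation}
It suffices to check this at $p$. We compute both limits along the geodesic
$\gamma(x)=\exp_p(xe)$.

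Let $q=(p,s_0)$ be a point of $\Sigma$. If $\ell_p$ is transverse to
$\Sigma$ at $q$, exactly one endpoint tends to $q$ from each side. Suppose
that $\ell_p$ is tangent to $\Sigma$ at $q$. The stratum through $q$
submerses onto an open part of $\Gamma$, so $d\pi(T_q\Sigma)$ contains
$T_p\Gamma$. As $Y\in T_q\Sigma$, it follows that $N_P(q)=\pm e$. Near $q$,
the intersection of $\Sigma$ with $\gamma\times\R$ is therefore an analytic
curve
\[
x=\alpha(s-s_0)^j+O\bigl(|s-s_0|^{j+1}\bigr),\qquad\alpha\neq0,\quad j\geq2.
\]
If $j$ is odd, again one endpoint tends to $q$ from each side. If $j$ is
even, two endpoints tend to $q$ from one side and none from the other. So
each point of $\ell_p\cap\Sigma$ is of one of three kinds.
\begin{enumerate}
\item[(a)] The line $\ell_p$ crosses $\Sigma$ at $q$. Then $q$ is an end of
a nondegenerate component of $\ell_p\cap\ov W$.
\item[(b)] The point $q$ is isolated in $\ell_p\cap\ov W$. Then a chord
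shrinks to $q$. The normals at its two ends have the same limit, so this
chord contributes nothing to $V^\pm$.
\item[(c)] The point $q$ is interior to $\ell_p\cap\ov W$. Then a gap
between two consecutive chords shrinks to $q$. Since $N$ points out of $W$,
the gap lies over $O^+$ if $N_P(q)=e$, and over $O^-$ if $N_P(q)=-e$.
\end{enumerate}

Fix a nondegenerate component $[a,b]$ of $\ell_p\cap\ov W$, with midpoint
$m$. Put
\[
\xi_a=\langle N_P(a),e\rangle,\qquad\xi_b=\langle N_P(b),e\rangle .
\]
Both numbers lie in $[-1,1]$. From the side $O^+$, the corresponding chords
converge to the pieces into which $[a,b]$ is divided by the points of kind
(c) with $N_P=e$. Let $m'\leq m\leq m''$ be the midpoints of the lowest and
of the highest piece. Since $\langle N_P,e\rangle=1$ at all the dividing
points, the contribution of $[a,b]$ to $\mu^{-1}\langle V^+,e\rangle$ is
\[
m'(\xi_a-1)+m''(1-\xi_b)\ \geq\ m(\xi_a-\xi_b).
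\]
From the side $O^-$, the dividing points satisfy
$\langle N_P,e\rangle=-1$. If $\tilde m'\leq m\leq\tilde m''$ are the
midpoints of the extreme pieces on that side, the contribution of $[a,b]$ to
$\mu^{-1}\langle V^-,e\rangle$ is
\[
\tilde m'(\xi_a+1)-\tilde m''(1+\xi_b)\ \leq\ m(\xi_a-\xi_b).
\]
Both formulas remain valid when there is no dividing point. Summing over the
components proves (\ref{E.jump}).

\medskip
{\em Integration.}
If $\varphi$ is supported in $U$, then (\ref{E.weak}) follows from
(\ref{E.point}). Suppose that $\varphi$ is supported in a neighborhood $O$
as above. Apply the divergence theorem outside the $\delta$-neighborhood of
$\Gamma$ and let $\delta\to0$. As $\dv V\geq0$ on $O^\pm$, monotone
convergence gives
\[
\int_{O^+\cup O^-}\varphi\dv V
=-\int_O\langle V,\nabla\varphi\rangle
-\int_\Gamma\varphi\,\langle V^+-V^-,e\rangle .
\]
So (\ref{E.weak}) follows from (\ref{E.point}) and (\ref{E.jump}). By a
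partition of unity, it holds whenever the support of $\varphi$ avoids
$\Gamma'$.

In general, cover the compact set $\Gamma'\cap\operatorname{supp}\varphi$ by
finitely many balls whose radii satisfy $\sum r_i^{n-1}<1/j$. This yields
Lipschitz functions $\zeta_j:P\to[0,1]$ that vanish near this set and
satisfy $\int_P|\nabla\zeta_j|\to0$. After passing to a subsequence,
$\zeta_j\to1$ almost everywhere. Apply (\ref{E.weak}) to $\zeta_j\varphi$.
Since $V$ is locally bounded, the right-hand sides converge, and Fatou's
lemma finishes the proof. \qed

\begin{theorem}\label{T.sym}
Assume that $\Sigma$ is connected. Suppose that there are smooth functions
$\varphi_j\geq0$ with compact support in $P$, converging to $1$ at every
point of $\pi(\Sigma)$, such that
\begin{equation}\label{E.par}
\int_\Sigma s^2\mu^2|\nabla\varphi_j|^2\longrightarrow0 .
\end{equation}
Then there are $c\in\R$ and a function $u\geq0$ on $P$ such that
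\[
W=\{(p,s)\in E:\ |s-c|<u(p)\}.
\]
In particular, $\Sigma$ is invariant under $\sigma_c$.
\end{theorem}

{\bf Proof.}

We have $|V|^2\leq\mathcal E\,\mu^2\sum_im_i^2$, and $\mathcal E$ is locally
bounded. Proposition \ref{P.flux}, applied to $\varphi_j^2$, gives
\[
\int_P\varphi_j^2\,\mathcal E
\leq4\left(\int_P\varphi_j^2\,\mathcal E\right)^{1/2}
\left(\int_P\mu^2|\nabla\varphi_j|^2\sum_im_i^2\right)^{1/2}.
\]
Now $2m_i^2\leq a_i^2+b_i^2$, and $\pi$ does not increase area. Hence
\[
\int_P\varphi_j^2\,\mathcal E
\leq8\int_\Sigma s^2\mu^2|\nabla\varphi_j|^2\longrightarrow0 .
\]
By Fatou's lemma, all the $Z_i$ vanish on the regular set. As $\mathcal T$
is injective, $\nabla b_i=-\nabla a_i$. So every midpoint $m_i$ is locally
constant.

Let $c$ be the midpoint of a chord over some regular point. The
hypersurfaces $\Sigma$ and $\sigma_c(\Sigma)$ have an open piece in common.
They are closed, connected and analytic, so they coincide. If another chord
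had midpoint $c'\neq c$, then $\Sigma$ would be invariant under the
translation $\sigma_c\circ\sigma_{c'}$, contradicting the properness of
$\pi$. Thus over each regular point there is at most one chord, and it is
centered at $c$.

Finally, let $(p,s)\in W$. Choose $r>|s-c|$ such that one of the points
$(p,c\pm r)$ belongs to $W$. For every regular $p'$ in a neighborhood $O$ of
$p$, the chord over $p'$ contains $[c-r,c+r]$. Therefore
$O\times(c-r,c+r)$ lies in $\ov W$, and hence in its interior $W$. This
gives the stated description of $W$. \qed

\section{$H$-hypersurfaces contained in a vertical cylinder}\label{S.vert}

To apply Theorem \ref{T.sym} we need to bound the area of $\Sigma$ without
any information on its topology or curvature. We use the Flux Formula in the
form
\begin{equation}\label{E.first}
\int_\Sigma\dv_\Sigma\xi=nH\int_\Sigma\langle\xi,N\rangle=nH\int_W\dv\xi,
\end{equation}
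valid for every $C^1$ vector field $\xi$ whose support meets $\ov W$ in a
compact set. Linear area growth in Euclidean cylinders is obtained from this
formula in \cite{KKS}. The test function below is similar to those used in
\cite{ABD}.

\begin{lemma}\label{L.area}
Let $K$ be a closed subset of a Riemannian manifold of dimension $n+1$. Let
$\psi\geq0$ and $y=(y_1,\dots,y_l)$ be smooth near $K$. Assume that:
\begin{enumerate}
\item the function $\psi$, and the gradients and Hessians of
$\psi,y_1,\dots,y_l$, are bounded on $K$;
\item at points of $K$, the trace of $\Hess\psi$ on every tangent hyperplane
is at least $\lambda>0$;
\item for each $\rho$, the sets $K\cap\{|y-y_0|\leq\rho\}$ are compact, and
their volume is bounded independently of $y_0\in\R^l$.
\end{enumerate}
Let $\Sigma$ be a properly embedded $H$-hypersurface bounding a domain
$W\subset K$. Then there is a constant $C$ such that
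\[
\Area\bigl(\Sigma\cap\{|y-y_0|\leq1\}\bigr)\leq C\qquad
\text{for all }y_0\in\R^l .
\]
If moreover $l\leq2$, there are smooth functions $\chi_j\geq0$ with compact
support in $\R^l$, converging pointwise to $1$, such that
$\int_\Sigma|\nabla(\chi_j\circ y)|^2\to0$, where $\nabla$ is the ambient
gradient.
\end{lemma}

{\bf Proof.}

For $0<\varepsilon\leq1/2$ put
\[
f=1+\psi-\varepsilon|y-y_0|^2 .
\]
On $K\cap\{f\geq0\}$ we have $|y-y_0|\leq C\varepsilon^{-1/2}$. So the
Hessian of $\varepsilon|y-y_0|^2$ is $O(\varepsilon^{1/2})$ there, uniformly
in $y_0$. Fix $\varepsilon$ so small that, on this set, the trace of
$\Hess f$ on every hyperplane is at least $\lambda/2$.

Let $f_+=\max(f,0)$ and $\xi=f_+^2\nabla f$. Then
\[
\dv_\Sigma\xi=2f_+|\nabla^\Sigma f|^2
+f_+^2\operatorname{trace}_\Sigma\Hess f\geq\frac\lambda2f_+^2 .
\]
By (1) and (3), the integral of $|\dv\xi|$ over $K$ is bounded independently
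of $y_0$. So (\ref{E.first}) bounds $\int_\Sigma f_+^2$. Since $f\geq1/2$
where $|y-y_0|\leq1$, the area estimate follows.

Now let $l\leq2$. Covering by unit balls, we get
$\Area(\Sigma\cap\{|y|\leq\rho\})\leq C\rho^2$ for $\rho\geq1$. Take a
smooth function $\chi\geq0$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,+\infty)$, and put $\chi_j(y)=\chi(\log|y|/\log j)$. The gradient of
$\chi_j\circ y$ is supported in $\{j\leq|y|\leq j^2\}$, where its norm is at
most $C/(|y|\log j)$. This region is covered by $O(\log j)$ dyadic annuli,
and each of them contributes $O((\log j)^{-2})$ to the integral. \qed

\begin{theorem}\label{T.main}
Let $X$ be $\Hy^k$, $\R^k$ or the unit sphere $\Sp^k$, with $k\geq2$, and
let $l\in\{1,2\}$. Let $\Sigma$ be a connected, properly embedded
hypersurface of $X\times\R^l$, without boundary and with constant mean
curvature. Assume that $\Sigma\subset B\times\R^l$, where $B$ is a closed
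ball of $X$, of radius less than $\pi/2$ if $X=\Sp^k$.

Then there are a point $o\in X$ and a function $R\geq0$ on $\R^l$ such that
$\Sigma$ is the boundary of the domain
\[
\{(x,y)\in X\times\R^l:\ \dist(x,o)<R(y)\}.
\]
In particular, $\Sigma$ is invariant under all the isometries of $X$ that
fix $o$.
\end{theorem}

{\bf Proof.}

Let $A$ be the projection of $\Sigma$ to $X$. Among the closed balls
containing $A$ there is a unique smallest one; in the sphere, this uses the
bound on the radius. We may assume that it is $B$. Let $o$ be its center.
Every isometry of $X$ that preserves $A$ fixes $o$.

Since $X\times\R^l$ is simply connected, $\Sigma$ divides it into two
components. As $k\geq2$, the set $(X\setminus B)\times\R^l$ is connected.
Hence one of the two components, say $W$, is contained in $K=B\times\R^l$.

Put $r=\dist(\cdot,o)$. Let $\psi$ be $\cosh r$, $r^2/2$ or $1-\cos r$,
according as $X$ is hyperbolic, Euclidean or spherical. The Hessian of
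$\psi$ on $X$ is the metric multiplied by $\cosh r$, $1$ or $\cos r$. This
factor has a positive lower bound $\lambda$ on $B$. So the trace of
$\Hess\psi$ on a hyperplane tangent to $X\times\R^l$ is at least
$(k-1)\lambda$. Lemma \ref{L.area} therefore applies, with $y$ the
projection to $\R^l$. Let $\chi_j$ be the functions that it provides.

Let $\gamma$ be any geodesic of $X$ through $o$, and let $Q$ be the totally
geodesic hypersurface orthogonal to $\gamma$ at $o$. Translating $Q$ along
$\gamma$, we write the metric of $X$ as
\[
g_Q+\mu^2ds^2,\qquad\mu=\cosh r,\ 1\ \text{ or }\ \cos r\quad\text{on }Q,
\]
with $Q=\{s=0\}$. In the sphere, we take for $Q$ the open hemisphere
centered at $o$ in that hypersurface. The expression then describes the
universal cover of $\Sp^k\setminus\partial Q$, and we lift $B$ isometrically
to $\{|s|<\pi/2\}$. In all three cases we are in the setting of Section
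\ref{S.flux}, with $P=Q\times\R^l$. The functions $s$ and $\mu$ are bounded
on $\ov W$.

Choose a smooth function $\zeta\geq0$ with compact support in $Q$, equal to
$1$ near the projection of $B$. The functions $\varphi_j=\zeta\chi_j$
satisfy (\ref{E.par}). By Theorem \ref{T.sym},
\[
W=\{(p,s):\ |s-c|<u(p)\}
\]
for some $c$. The map $\sigma_c$ is a reflection of $X$ that preserves $A$.
Hence it fixes $o$, and $c=0$.

Since $\gamma$ is arbitrary, $W$ is invariant under all the reflections of
$X$ that fix $o$, and these generate the stabilizer of $o$. Moreover, for
each $y\in\R^l$, the set $W\cap(\gamma\times\{y\})$ is empty or is an
interval centered at $(o,y)$. Consequently $W\cap(X\times\{y\})$ is empty or
is a ball centered at $o$. \qed

\begin{corollary}\label{C.class}
Let $\Sigma$ be a connected, properly embedded, cylindrically bounded
$H$-hypersurface of $\Hy^n\times\R$, $n\geq2$, without boundary. Then
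$|H|>(n-1)/n$, and $\Sigma$ is a rotational sphere, a vertical cylinder over
a round sphere, or a rotational unduloid. In particular, $\Sigma$ is
diffeomorphic to $\Sp^n$ or to $\Sp^{n-1}\times\R$.
\end{corollary}

{\bf Proof.}

Apply Theorem \ref{T.main} with $X=\Hy^n$ and $l=1$, and then Proposition
\ref{P.rot} of the Appendix. \qed

\bigskip

The choice $X=\R^{n-1}$, $l=2$ gives the following Euclidean statement.

\begin{corollary}\label{C.eucl}
Let $\Sigma$ be a connected, properly embedded $H$-hypersurface of
$\R^{n+1}$, $n\geq3$, without boundary. If $\Sigma$ stays at bounded
distance from a $2$-plane $\Pi$, then it is invariant under the group
$O(n-1)$ of isometries that fix pointwise some $2$-plane parallel to $\Pi$.
\end{corollary}

\begin{remark}
The area estimate holds for every $l$. The assumption $l\leq2$ is used only
to construct the functions $\chi_j$. We do not decide whether Theorem
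\ref{T.main} remains true for $l\geq3$.
\end{remark}

\section{$H$-hypersurfaces near a horizontal geodesic}\label{S.hor}

J. M. Manzano and F. Torralbo constructed $H$-surfaces in $\Hy^2\times\R$
that stay at bounded distance from a horizontal geodesic (\cite{MT}). They
are symmetric with respect to a horizontal slice by construction. This
symmetry is in fact forced.

\begin{theorem}\label{T.hor}
Let $\Sigma$ be a connected, properly embedded $H$-hypersurface of
$\Hy^n\times\R$, $n\geq2$, without boundary. Assume that $\Sigma$ stays at
bounded distance from $\gamma\times\{0\}$, where $\gamma$ is a geodesic of
$\Hy^n$. Then $\Sigma$ bounds a domain of the form
$\{(x,t):|t-c|<u(x)\}$. In particular, it is symmetric with respect to the
slice $\{t=c\}$.
\end{theorem}

{\bf Proof.}

Let $r$ be the distance to $\gamma$ in $\Hy^n$, and let $y$ be the arclength
coordinate of the orthogonal projection onto $\gamma$. For $L$ large,
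$\Sigma$ lies in $K=\{r\leq L,\ |t|\leq L\}$. The complement of $K$ is
connected, so $\Sigma$ bounds a domain $W\subset K$.

Put $\psi=\cosh r+t^2/2$. The eigenvalues of $\Hess\psi$ are $\cosh r$, with
multiplicity $n-1$, together with $\sinh^2r/\cosh r$ and $1$. So its trace
on any hyperplane is at least $n-1$. The remaining hypotheses of Lemma
\ref{L.area} hold with $l=1$, because the translations along $\gamma$
preserve $\psi$ and $dy$ and act cocompactly on $K$.

We now use Theorem \ref{T.sym} with $P=\Hy^n$, $\mu=1$ and $s=t$. As test
functions we take $\varphi_j=\zeta(r)\chi_j(y)$, where $\zeta\geq0$ is
smooth, has compact support, and equals $1$ near $[0,L]$. \qed

\section{Appendix: Rotational $H$-hypersurfaces of bounded radius in
$\Hy^n\times\R$}

Rotational $H$-hypersurfaces of $\Hy^n\times\R$ are described in \cite{HH}
and \cite{BS}, and for $n=2$ in the Appendix of \cite{NSST}. For the
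reader's convenience we prove the part of the classification used above.

Let $\Sigma=\partial W$ be as in the conclusion of Theorem \ref{T.main},
with $X=\Hy^n$ and $l=1$. Let $(\rho,t)$ be its profile curve, where $\rho$
is the distance to the axis. We parametrize it by arclength, so that
\[
\rho'=\cos\theta,\qquad t'=\sin\theta,\qquad N=(\sin\theta,-\cos\theta).
\]
The horizontal sections of $W$ are balls, so $t'\geq0$. The mean curvature
equation reads
\[
\theta'+(n-1)\coth\rho\,\sin\theta=nH .
\]
It has the first integral
\begin{equation}\label{E.int}
t'\sinh^{n-1}\rho=d+nH\,I(\rho),\qquad I(\rho)=\int_0^\rho\sinh^{n-1}r\,dr,
\end{equation}
where $d$ is a constant. Put $F(\rho)=\sinh^{n-1}\rho-nH\,I(\rho)$. Then
\[
F'(\rho)=\sinh^{n-2}\rho\,\bigl((n-1)\cosh\rho-nH\sinh\rho\bigr).
\]
By (\ref{E.int}), $F(\rho)\geq d$ along the curve. Off the axis, equality
holds exactly where $\rho'=0$, and at such points $\rho''$ has the sign of
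$F'(\rho)$.

\begin{proposition}\label{P.rot}
If $\rho$ is bounded, then $H>(n-1)/n$, and $\Sigma$ is a sphere, a vertical
cylinder or an unduloid.
\end{proposition}

{\bf Proof.}

Suppose first that $H\leq(n-1)/n$. Then $F'>0$ on $(0,+\infty)$, so $\rho$
has no local maximum. Hence the curve has an infinite branch along which
$\rho$ increases to a finite limit. Along this branch $F(\rho)-d$ is
eventually bounded below by a positive constant. By (\ref{E.int}), $t'$
stays away from $1$, so $|\rho'|$ stays away from $0$. This contradicts the
boundedness of $\rho$.

Thus $H>(n-1)/n$. The function $F$ increases from $0$ to a maximum $F_*$,
attained where $\coth\rho=nH/(n-1)$, and then decreases to $-\infty$. There
are four cases.
\begin{enumerate}
\item If $d=F_*$, then $\rho$ is constant and $\Sigma$ is a vertical
cylinder.
\item If $0<d<F_*$, then $\rho$ oscillates periodically between the two
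simple roots of $F=d$, and $t'>0$. The hypersurface is an unduloid.
\item If $d=0$, the curve leaves the axis orthogonally, reaches the positive
root of $F$, and returns symmetrically to the axis. The hypersurface is a
sphere.
\item If $d<0$, let $\rho_0>0$ be defined by $d+nH\,I(\rho_0)=0$. Since
$t'\geq0$, we have $\rho\geq\rho_0$. The only critical value that $\rho$ can
take is the simple root of $F=d$, and it is a maximum. So the curve reaches
$\rho_0$, where $|\rho'|=1$, and crosses it. This is impossible.
\end{enumerate}
The Proposition follows. \qed

\end{document}
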